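# Scale-invariant Steklov inequalities and the optimal volume profile of warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brisson, Colbois, Girouard, Gittins and Lagacé-Taylor proved an isoperimetric bound for Steklov eigenvalues of warped products, with exponent given by the dimension of the fibre. We prove a scale-invariant bound, with exponent given by the total dimension. We then determine the optimal bound up to constants, for every index and every volume. For Euclidean bases we find the sharp scale-invariant constant for the first two eigenvalues. We also improve the earlier inequality strictly at every volume. For large volumes we compute the optimal bound exactly, assuming a connected boundary when the fibre is a surface.

## 1. Introduction

Let $\Omega$ be a compact connected Riemannian manifold of dimension $d\ge1$ with nonempty smooth boundary. Let $\Sigma$ be a closed connected Riemannian manifold of dimension $n\ge2$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For smooth $h>0$ on $\Omega$, let $M_h=(\Omega\times\Sigma,\ g_\Omega+h^2g_\Sigma)$. It has dimension $N=d+n$ and Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$. For $k\ge1$ put
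$$P_k(h)=\sigma_k(M_h)|\partial M_h|,\qquad V=|M_h|,\qquad I_k(V)=\sup\{P_k(h):|M_h|=V\},$$
$$A_k=|\Sigma|\lambda_k^{n/2},\qquad A_k^*=\max\{A_{k_1}+\dots+A_{k_l}:\ k_i\ge1,\ k_1+\dots+k_l\le k\}.$$
Thus $A_1^*=A_1$ and $A_2^*=\max\{A_2,2A_1\}$. By Weyl's law, $A_k\asymp A_k^*\asymp k$.

### Previous results

The best previous bound for general $\Omega$ and $\Sigma$ that we know of is the main theorem of Brisson, Colbois, Girouard, Gittins and Lagacé-Taylor [1, Theorem 1.1], which builds on [2, 3]:
$$P_k(h)<V\eta,\qquad\text{where}\quad \eta=\big(|\Omega|A_k/V\big)^{2/n}.\tag{1}$$
It is asymptotically sharp for constant $h\to\infty$. For $n=2$, that paper also gives a local stability estimate.

The natural scale-invariant quantity is $P_kV^{2/N-1}$ [4]. It is bounded within a conformal class [5, 6], and unbounded over all metrics [7]. The conformal class of $M_h$ varies with $h$, so the conformal bounds are uniform in $h$ only in special cases, such as $d=1$ with $\mathrm{Ric}_\Sigma\ge0$. Noutchegueme [8] solved the maximisation problem for $k=1$ with an interval as base and a round sphere as fibre. Vinokurov [9] obtained sharp constants for $k=1,2$ on Euclidean domains (with no fibre) of dimension at least 7.

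### New results

**Theorem A.**

(i) *There is a constant $C(\Omega)$ such that for all $\Sigma$, $h$ and $k$,*
$$\sigma_k(M_h)\,|\partial M_h|\,|M_h|^{\frac{2-N}{N}}\le C(\Omega)\,(A_k^*)^{2/N}.\tag{2}$$
*For every $\Omega\subset\mathbb R^d$, (2) holds with the constant $L_{d,n}=N\pi^{2d/N}n^{-n/N}$.*

(ii) *With constants depending only on $\Omega$ and $\Sigma$, for all $k\ge1$ and all $V>0$,*
$$I_k(V)\asymp V\min\big\{(k/V)^{2/n},\ (k/V)^{2/N}\big\}.$$

So (1) has the wrong order when $k/V$ is large. At fixed volume the true growth is $k^{2/N}$, where (1) gives $k^{2/n}$.

Next let $d\ge2$. Let $\mathcal K_k$ be the supremum of the left side of (2) over all smooth compact connected $\Omega\subset\mathbb R^d$ and all $h$. In Section 4 we construct a solution $(\psi,h_*)$ on an interval $[0,R]$ of
$$\psi'^2+(d-1)\frac{\sin^2\psi}{r^2}+(n-2)\frac{\cos^2\psi}{h_*^2}=1,\tag{3}$$
$$(r^{d-1}h_*^n\psi')'=r^{d-1}h_*^n\sin\psi\cos\psi\Big(\frac{d-1}{r^2}-\frac n{h_*^2}\Big),\tag{4}$$
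with $\psi(0)=0$, $\psi(R)=\pi/2$ and $h_*(R)=0$. Define
$$m=\int_{B_R\subset\mathbb R^d}h_*(|x|)^n\,dx,\qquad K_{d,n}=\frac N{N-2}\big(n^{-n/2}m\big)^{2/N}.$$

**Theorem B.** *Let $d\ge2$. For every $\Sigma$:*

(i) *$\mathcal K_k=K_{d,n}(A_k^*)^{2/N}$ for $k=1,2$, and $\mathcal K_k\ge K_{d,n}(A_k^*)^{2/N}$ for all $k$.*

(ii) *$\liminf_{k\to\infty}\mathcal K_k(A_k^*)^{-2/N}\ge L_{d,n}/(1+\pi e/2)$. Hence $L_{d,n}$ is within a factor $5.3$ of the best constant valid for all $k$.*

Finally we fix an arbitrary base again. Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\langle\cdot\rangle$ denote the mean over $\Omega$.

**Theorem C.**

(i) *For all $k$ and $V$,*
$$I_k(V)\le V\min_{t\ge0}\Big\{t^2+\eta\,\big\langle(1-t\delta)_+^n\big\rangle^{2/n}\Big\}<V\eta .$$

*Moreover, there is $\eta_0=\eta_0(\Omega,n)>0$ such that the following hold whenever $\eta\le\eta_0$.*

(ii) *If $n=2$ and $\partial\Omega$ is connected, then*
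$$I_k(V)=V\Big(\eta-\frac{\eta^2\langle\delta\rangle^2}{1+\eta\langle\delta^2\rangle}\Big).$$

(iii) *If $n\ge3$, then $I_k(V)$ is given exactly by (17) below. In particular,*
$$I_k(V)=V\big(\eta-\langle u_0\rangle\eta^2+O_{\Omega,n}(\eta^3)\big),$$
*where $-\Delta u_0=1$ in $\Omega$ and $u_0=0$ on $\partial\Omega$.*

We do not determine the exact value of $\mathcal K_k$ for $k\ge3$, or of $I_k(V)$ for $\eta>\eta_0$.

## 2. Counting eigenvalues

For continuous $h\ge0$ (with $h^0=1$) and a finite measure $\mu$ on $\Omega$, write
$$E^h_\lambda(f)=\int_\Omega\big(h^n|\nabla f|^2+\lambda h^{n-2}f^2\big),\qquad \mu[f]=\int f^2\,d\mu .$$
Let $i_j=i_j(h,\mu)$ be the largest dimension of a space of Lipschitz functions on which $E^h_{\lambda_j}-\mu[\cdot]$ is negative definite. It is nonincreasing in $j$. Since $n\ge2$, it is also nonincreasing in $h$.

Call $(h,\mu)$ **$k$-admissible** if $\sum_{j\ge0}i_j\le k$. This forces $i_k=0$. Conversely, $i_0\le1$ and $i_k=0$ together imply $k$-admissibility.

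By separation of variables [1, Proposition 2.1], the Steklov spectrum of $M_h$ is the union over $j\ge 0$, with multiplicity, of the spectra of the quotients $E^h_{\lambda_j}(f)/\int_{\partial\Omega}h^nf^2$. Hence, for smooth $h>0$ and with $dA$ the measure on $\partial\Omega$,
$$\sigma_k(M_h)\ge\sigma\iff(h,\ \sigma h^n\,dA)\text{ is $k$-admissible}.\tag{5}$$
The same description gives $P_k(h)\le P_k(th)\le t^nP_k(h)$ for $t\ge1$. So $I_k$ is nondecreasing and continuous.

All our lower bounds come from the next lemma. Its second part is a variant of the perforation method of [10].

**Lemma 1.** *Let $(h_0,\mu)$ be $k$-admissible, with $\mu\ne0$ and $V_0=|\Sigma|\int_\Omega h_0^n>0$.*

(i) *If $\mu=\beta\,dA$ with $\beta\ge0$ continuous on $\partial\Omega$, then $I_k(V_0)\ge|\Sigma|\mu(\Omega)$.*

(ii) *If $\Omega\subset\mathbb R^d$, $d\ge2$, and $\mu$ has bounded Lebesgue density, then $\mathcal K_k\ge|\Sigma|\mu(\Omega)V_0^{2/N-1}$.*

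*Proof.* Decreasing $\mu$ preserves admissibility, so in (ii) we may assume that $\mu$ is supported in the interior. Fix $\tau\in(0,1)$ and a smooth $h_1>h_0$ with $\int h_1^n\le\int h_0^n+\tau$. Write $E_j=E^{h_1}_{\lambda_j}$ and $i_j=i_j(h_1,\mu)$, so that $\sum i_j\le k$.

The form $E_j-\mu[\cdot]$ is continuous on $H^1(\Omega)$, where Lipschitz functions are dense. Let $X_j\subset H^1(\Omega)$ be the orthogonal complement, for this form, of a maximal negative subspace. It is closed of codimension $i_j$, and for some $C_1$ independent of $j$,
$$\mu[f]\le E_j(f),\qquad\|f\|_{H^1}^2\le C_1E_j(f)\qquad(f\in X_j).\tag{6}$$
The second inequality is clear for $j\ge1$. For $j=0$ it follows from Rellich's theorem, because $1\notin X_0$.

(i) By (6) and the trace theorem, there is a smooth $\beta_1>\beta$ with $\int_{\partial\Omega}\beta_1f^2\le(1+\tau)E_j(f)$ on every $X_j$. Choose $\Lambda$ with $\Lambda\beta_1>h_1^n$ on $\partial\Omega$. Increasing $h_1$ in a thin collar gives a smooth $h\ge h_1$ with $h^n=\Lambda\beta_1$ on $\partial\Omega$ and $\int h^n\le\int h_1^n+\tau$.

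By (5), $\sigma_k(M_h)\ge1/((1+\tau)\Lambda)$. Thus $P_k(h)\ge|\Sigma|\mu(\Omega)/(1+\tau)$. Let $\tau\to0$ and use the continuity of $I_k$.

(ii) Consider the cubes $Q$ of a grid of small side $\varepsilon$ that meet $\operatorname{supp}\mu$. Let $B_Q$ be the concentric open ball of radius $\kappa\varepsilon$, where $\kappa<1/8$, and put $\Omega'=\Omega\setminus\bigcup B_Q$. Let $\mu'$ spread the mass $\mu(Q)$ uniformly over each sphere $\partial B_Q$.

Since annuli are connected, there is a linear extension $f\mapsto\tilde f$ from $H^1(\Omega')$ to $H^1(\Omega)$ with
$$\int_{B_Q}|\nabla\tilde f|^2\le C_d\int_{2B_Q\setminus B_Q}|\nabla f|^2 .$$
(Subtract the mean on the annulus, extend, and add the mean back.) Choose a continuous $h_2\ge h_1$ with $h_2^n\ge h_1^n+C_d\max h_1^n$ on these annuli and $\int h_2^n\le\int h_1^n+O(\kappa^d)$.

Let $j\le k$ and suppose $\tilde f\in X_j$. The holes have total volume $O(\kappa^d)$. By the Hölder and Sobolev inequalities and (6), we can therefore fix $\kappa$, independently of $\varepsilon$, so that $\int h_2^n\le\int h_1^n+\tau$ and
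$$E_j(\tilde f)\le E^{h_2}_{\lambda_j}(f;\Omega')+\lambda_j\int_{\bigcup B_Q}h_1^{n-2}\tilde f^2\le E^{h_2}_{\lambda_j}(f;\Omega')+\tau E_j(\tilde f).$$

Now compare $\tilde f$ with its mean on each $Q$. Since $\mu'(Q)=\mu(Q)=O(\varepsilon^d)$, the scaled Poincaré and trace inequalities give
$$\mu'[\tilde f]^{1/2}\le\mu[\tilde f]^{1/2}+C_\kappa\,\varepsilon\,\|\nabla\tilde f\|_{L^2}.$$
For small $\varepsilon$, (6) then gives $\mu'[f]\le(1+\tau)E_j(\tilde f)$.

The condition $\tilde f\in X_j$ imposes at most $i_j$ linear constraints on $f$, and $i_k=0$. So $(h_2,\frac{1-\tau}{1+\tau}\mu')$ is $k$-admissible on $\Omega'$. Apply (i) on $\Omega'$ and let $\tau\to0$. ∎

## 3. Proof of Theorem A

### (i) The upper bound

We localise on a grid and average over its translates. Fix a smooth embedding $\iota:\Omega\to\mathbb R^D$, taking the inclusion if $\Omega\subset\mathbb R^d$. For $r>0$ and $z\in[0,r)^D$ put
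$$\chi_z(x)=\prod_{i=1}^D\sqrt2\,\sin\frac{\pi(\iota_i(x)-z_i)}r .$$
At each point of $\Omega$, the averages over $z$ satisfy
$$\operatorname{Av}_z\chi_z^2=1,\qquad\operatorname{Av}_z|\nabla\chi_z|^2=\frac{\pi^2}{r^2}\sum_i|\nabla\iota_i|^2\le\frac{\pi^2\gamma_1}{r^2},\tag{7}$$
where $\gamma_1=\max\sum_i|\nabla\iota_i|^2$.

For each cube $Q$ of the grid $z+r\mathbb Z^D$, let $f_Q=\chi_z\mathbf 1_{\iota^{-1}(Q)}$, discarding those that vanish identically. These functions are Lipschitz and mutually orthogonal for all our forms. Since $\iota$ is bi-Lipschitz onto its image,
$$\int_\Omega f_Q^2\le\gamma_2r^d$$
with $\gamma_2$ independent of $r$, $z$ and $Q$. In the Euclidean case we can take $\gamma_1=d$ and $\gamma_2=1$.

Let $\mu=\sigma_k(M_h)h^n\,dA$. Let $k_Q$ be the least $j\ge0$ for which $\mu[f_Q]\le E^h_{\lambda_j}(f_Q)$. Then $i_j\ge\#\{Q:k_Q>j\}$, so (5) gives $\sum_Qk_Q\le k$. Consequently
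$$|\Sigma|\sum_Q\lambda_{k_Q}^{n/2}\le A_k^*.$$

Sum the inequalities $\mu[f_Q]\le E^h_{\lambda_{k_Q}}(f_Q)$ and apply Hölder's inequality with weight $\chi_z^2$:
$$\begin{aligned}\mu[\chi_z]&\le\int h^n|\nabla\chi_z|^2+\sum_Q\lambda_{k_Q}\int h^{n-2}f_Q^2\\
&\le\int h^n|\nabla\chi_z|^2+\Big(\int h^n\chi_z^2\Big)^{1-2/n}\Big(\sum_Q\lambda_{k_Q}^{n/2}\int f_Q^2\Big)^{2/n}.\end{aligned}$$
Multiply by $|\Sigma|$ and average over $z$. By (7) and Jensen's inequality,
$$\frac{P_k(h)}V\le\frac{\pi^2\gamma_1}{r^2}+\Big(\frac{\gamma_2r^dA_k^*}V\Big)^{2/n}\qquad\text{for every }r>0 .$$

The choice $r^N=V/A_k^*$ gives (2) with $C(\Omega)=\pi^2\gamma_1+\max\{1,\gamma_2\}$. In the Euclidean case choose $r^N=(n\pi^2)^{n/2}V/A_k^*$. The right side is then $N\pi^2r^{-2}=L_{d,n}(A_k^*/V)^{2/N}$.

### (ii) The two-sided estimate

The upper bound follows from (1) and (2).

For the lower bound, let $U_r$ be the half-ball of radius $r$ in a fixed boundary chart, and let $\Gamma_r$ be its flat face. For $r\le r_0$ the scaled trace inequality reads
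$$\int_{\Gamma_r}f^2\le C\Big(r\int_{U_r}|\nabla f|^2+r^{-1}\int_{U_r}f^2\Big).$$
By Poincaré's inequality, the last term may be omitted if $\int_{U_r}f=0$.

Choose a constant $H$ and a continuous $h_0$ with $H\mathbf 1_{U_r}\le h_0\le H\mathbf 1_{U_{2r}}$ and $|\Sigma|\int h_0^n=V$. Then $H^n\asymp Vr^{-d}$. Choose a continuous $\zeta$ on $\partial\Omega$ with $\mathbf 1_{\Gamma_{r/2}}\le\zeta\le\mathbf 1_{\Gamma_r}$, and put
$$\beta=c\,rH^n\min\{r^{-2},\lambda_kH^{-2}\}\,\zeta .$$
For a small fixed $c>0$, the trace inequalities show that $(h_0,\beta\,dA)$ has $i_0\le1$ and $i_k=0$. Lemma 1(i) gives
$$I_k(V)\gtrsim V\min\{r^{-2},(kr^d/V)^{2/n}\}.$$
Take $r=r_0\min\{1,(V/k)^{1/N}\}$. ∎

## 4. The extremal profile

In this section $a=d-1\ge1$ and $b=n-2\ge0$.

**Proposition 2.** *There are $R>0$ and Lipschitz functions $\psi$ and $w>0$ on $[0,R]$, smooth on $(0,R)$, such that:*

- *$\psi(0)=0$, $\psi(R)=\pi/2$ and $\psi'>0$;*
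- *$\psi$ and $h_*=\cos\psi/w$ solve (3) and (4);*
- *$w$ is nondecreasing and $s=\sin\psi/r$ is nonincreasing.*

*Proof.* We use $\psi\in(0,\pi/2)$ as the independent variable, with a dot for $d/d\psi$. Write $S,C,T$ for $\sin\psi,\cos\psi,\tan\psi$. The unknowns $y,z$ will turn out to be $s/\psi'$ and $(w/\psi')^2$. Put
$$\xi=\frac{y-C}S,\qquad W=\frac{ayS(1+\xi^2)-nT(1-z)}{n+bz},\qquad\Pi=ay^2\xi-bzW,$$
and consider the system
$$\dot y=-y(\xi+\Pi),\qquad\dot z=2z(W-\Pi).\tag{8}$$
With $\Theta=ayC-n(1-z)$, we have the identities
$$S^2(1+\xi^2)=1-2yC+y^2,\qquad(n+bz)W=ayS\xi^2+T\Theta.\tag{9}$$
We seek a solution that stays in the region
$$\mathcal D=\{(\psi,y,z):\ C\le y\le1,\ \ 0\le z\le1,\ \ \Theta\ge0\}.$$
In $\mathcal D$ we have $0\le\xi\le1$ and $0\le W\le2a/n$, so $\Pi$ is bounded as well.

*Step 1: the faces of $\mathcal D$.*

- The set $z=0$ is invariant.
- On $y=C$ we have $\dot y=ybzW\ge0>\dot C$.
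- On $y=1$ we have $S(1+\xi^2)=2\xi$. So $bzW\le2a\xi\,bz/(n+bz)\le a\xi$, and $\dot y\le-\xi<0$.
- On $z=1$ we have $\dot z=2(n-1)W-2ay^2\xi=ay(1-y^2)/S$. This is positive if $y<1$.
- On $\Theta=0$, using $ayC=n(1-z)$ and (9),
$$\begin{aligned}\dot\Theta&=-ayC(\xi+T)-n(1+z)\Pi+2nzW\\&=-ayC(\xi+T)-n(1+z)ay^2\xi+nz(n+bz)W\\&=-ayC(\xi+T)-nay\xi(y+zC)<0.\end{aligned}$$

So a solution starting in $\mathcal D$ with $C<y<1$ keeps these strict inequalities while it stays in $\mathcal D$. It can leave only through $z=1$ or through $\Theta=0$. These two faces are disjoint, and both are crossed transversally.

*Step 2: a Ważewski shooting argument.* Fix $\varepsilon\in(0,\pi/2)$ and $y_0\in(\cos\varepsilon,1)$. The values $z_0$ with $(\varepsilon,y_0,z_0)\in\mathcal D$ form an interval $[z_-,1]$.

By Step 1, the values whose solution exits through $z=1$ at a time before $\pi/2$ form a relatively open subset. So do those whose solution exits through $\Theta=0$, and the two subsets are disjoint. The first contains $1$. The second contains $z_-$: either $\Theta=0$ initially, or $z\equiv0$ and $\Theta\le aC-n$ forces an exit.

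By connectedness, some solution stays in $\mathcal D$ on $[\varepsilon,\pi/2)$. Letting $\varepsilon\to0$, the Arzelà–Ascoli theorem gives a solution in $\mathcal D$ on $(0,\pi/2)$. Since $\Theta\ge0$, we have $z\to1$ as $\psi\to\pi/2$. As $z=0$ is invariant, $z>0$ everywhere.

*Step 3: reconstruction.* Set
$$p=(1+ay^2+bz)^{-1/2},\qquad s=yp,\qquad w=\sqrt z\,p,\qquad r=S/s .$$
From (8) we get $\dot p/p=\Pi$, $\dot s/s=-\xi$ and $\dot w/w=W$. Hence $\dot r/r=y/S$, that is, $\dot r=1/p$.

The logarithmic derivatives of $p,s,w$ are bounded, so these functions extend to positive Lipschitz functions on $[0,\pi/2]$. Thus $r$ is a bi-Lipschitz map onto an interval $[0,R]$, and its inverse satisfies $\psi'=p$.

The monotonicity claims follow from $W\ge0$ and $\xi\ge0$. Equation (3) is $p^2+as^2+bw^2=1$, which holds by the definition of $p$. After division by $r^ah_*^np^2$, equation (4) becomes
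$$ay/S-nT-nW+\Pi=ay^2C/S-nzT.$$
By (9), this is the definition of $W$. ∎

Write $\rho=h_*^n$, $q=1+2w^2$ and $\mu_*=q\rho\,dx$ on $B_R$. Equation (4) and the derivative of (3) give
$$(r^a\rho\psi'^2)'=r^a(\rho w^2)'+ar^{a-1}\rho s^2 .$$
Hence $\big(r^d\rho(\psi'^2-w^2)\big)'=r^a\rho\,\big(1-(N-2)w^2\big)$. Integrating over $[0,R]$,
$$\int_{B_R}\rho w^2=\frac m{N-2},\qquad\mu_*(B_R)=\frac{N\,m}{N-2}.\tag{10}$$
Equations (3) and (4) also show that $f=\cos\psi$ and $G=\sin\psi$ satisfy
$$-(r^a\rho f')'+nr^ah_*^{n-2}f=r^a\rho qf,\qquad-(r^a\rho G')'+ar^{a-2}\rho G=r^a\rho qG.\tag{11}$$

**Lemma 3.** *Let $\varphi$ be Lipschitz on $B_R$. Then $\mu_*[\varphi]\le E^{h_*}_n(\varphi)$. If $\int\varphi\,d\mu_*=0$, then also $\mu_*[\varphi]\le E^{h_*}_0(\varphi)$.*

*Proof.* We use Picone's inequality
$$|\nabla\varphi|^2\ge\nabla u\cdot\nabla(\varphi^2/u)\qquad(u>0).\tag{12}$$
For the first claim, take $u=f$ and integrate by parts along rays using (11). The boundary term $r^a\rho f'\varphi^2/f$ tends to $0$ at both ends, because $\rho/f=f^{n-1}w^{-n}$.

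For the second claim, write $\varphi=\varphi_0(r)+\varphi_1$, where $\varphi_1$ has zero spherical means. The splitting is orthogonal for both forms, so we treat the two parts separately.

The first nonzero eigenvalue of $S^{d-1}$ is $a$. Therefore
$$E_0^{h_*}(\varphi_1)\ge\int\rho\big((\partial_r\varphi_1)^2+ar^{-2}\varphi_1^2\big)\ge\mu_*[\varphi_1].$$
The last step uses (11), and (12) along rays with $u=G$. The boundary terms vanish because $\varphi_1=O(r)$, $G\asymp r$ and $\rho(R)=0$.

For $\varphi_0$ we use the Cauchy–Schwarz argument associated with the Chen–Wang formula for the spectral gap [11]. Put $d\nu=r^a\rho q\,dr$, $Z=\nu([0,R])$ and $g=G-as/(rq)$. By Proposition 2, $s/(rq)$ is decreasing, so $g'\ge G'>0$ on $(0,R)$. By (11),
$$\int_t^Rg\,d\nu=t^a\rho(t)G'(t),\qquad\int_0^Rg\,d\nu=0 .$$
It follows that
$$\iint_{x<t<y}\big(g(y)-g(x)\big)\,d\nu(x)\,d\nu(y)=Z\,t^a\rho(t)G'(t).$$
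Since $\int\varphi_0\,d\nu=0$,
$$\begin{aligned}Z\int\varphi_0^2\,d\nu&=\iint_{x<y}\big(\varphi_0(y)-\varphi_0(x)\big)^2d\nu\,d\nu\\
&\le\iint_{x<y}\big(g(y)-g(x)\big)\int_x^y\frac{\varphi_0'(t)^2}{g'(t)}\,dt\;d\nu\,d\nu\\
&=Z\int_0^Rt^a\rho\,\frac{G'}{g'}\,\varphi_0'^2\,dt\le Z\int_0^Rt^a\rho\,\varphi_0'^2\,dt .\end{aligned}$$
This is the required inequality for $\varphi_0$. ∎

## 5. Proof of Theorem B

### The lower bound in (i)

Choose $k_1,\dots,k_l$ realising $A_k^*$. Choose disjoint closed balls $B_i=\overline{B_R(x_i)}$ inside a large ball $\Omega$. On $B_i$ put
$$h_0=(\lambda_{k_i}/n)^{1/2}\,h_*(|x-x_i|),\qquad\mu=q(|x-x_i|)\,h_0^n\,dx,$$
and let both vanish elsewhere.

By Lemma 3, $E^{h_0}_{\lambda_j}(\varphi)\ge\mu[\varphi]$ whenever $\varphi$ has $\mu$-mean zero on every $B_i$ with $k_i>j$. So $i_j\le\#\{i:k_i>j\}$, and $(h_0,\mu)$ is $k$-admissible.

We have $V_0=A_k^*n^{-n/2}m$, and $|\Sigma|\mu(\Omega)=\frac N{N-2}V_0$ by (10). Lemma 1(ii) gives $\mathcal K_k\ge K_{d,n}(A_k^*)^{2/N}$.

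### The upper bound in (i)

Let $k\in\{1,2\}$, let $\Omega\subset B_{t_0}\subset\mathbb R^d$, and let $\mu=\sigma_k(M_h)h^n\,dA$.

*Step 1: the energy estimate.* Extend $\psi$ by $\pi/2$ for $r\ge R$, and put
$$F(x)=\sin\psi(|x|)\,\frac{x}{|x|},\qquad f(x)=\cos\psi(|x|).$$
These are Lipschitz, and $|F|^2+f^2=1$. For every $H>0$,
$$H^n\big(|\nabla F|^2+|\nabla f|^2\big)+nH^{n-2}f^2\le H^n+2\rho w^2\,\mathbf 1_{B_R}.\tag{13}$$
Indeed, in $B_R$ the left side equals $H^n+w^2\big(nH^{n-2}h_*^2-(n-2)H^n\big)$ by (3), and the bracket is at most $2h_*^n$ by the AM–GM inequality. Outside $B_R$ the left side equals $(d-1)H^n/|x|^2$, and $d-1\le R^2$ by (3).

For $\theta\in S^{d-1}$ and $0\le t\le t_0$, define the fold map
$$\Phi_{\theta,t}(x)=x-2(x\cdot\theta-t)_+\,\theta .$$
It is a piecewise isometry with multiplicity at most $\nu$ on $\Omega$, where $\nu=2$ in general and $\nu=1$ if $t=t_0$.

For $c\in\mathbb R^d$ put $X=(\Phi_{\theta,t}-c)/\ell$, where $\ell^N=V/(A_k^*n^{-n/2}m)$. Apply (13) at the point $X(x)$ with $H=h(x)\ell^{-1}(n/\lambda_j)^{1/2}$, and integrate using (10). If $j\ge1$ and $\nu A_j\le A_k^*$, we obtain
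$$\begin{aligned}|\Sigma|\Big(\sum_{i=1}^dE^h_0(F_i\circ X)+E^h_{\lambda_j}(f\circ X)\Big)&\le\frac V{\ell^2}+\frac{2\nu A_jn^{-n/2}m}{N-2}\,\ell^{N-2}\\&\le K_{d,n}(A_k^*)^{2/N}V^{1-2/N}.\end{aligned}\tag{14}$$

*Step 2: orthogonality.* We claim:

- (a) With $t=t_0$, one can choose $c$ so that $\int F\circ X\,d\mu=0$.
- (b) Given a continuous function $v$, one can choose $\theta,t,c$ so that $\int F\circ X\,d\mu=\int(F\circ X)\,v\,d\mu=0$.

These are Weinberger's centre-of-mass argument and the folding argument of Bucur and Henrot [12]. We follow the version of Freitas and Laugesen [13].

For $\tau>0$, the field $F_\tau(x)=F(x/\ell)+\tau x$ is the gradient of a strictly convex coercive function. So there is a unique $c=c(\theta,t)$ with $\int F_\tau(\Phi_{\theta,t}-c)\,d\mu=0$. Since $|\Phi_{\theta,t}(x)|\le|x|$ and $F_\tau(x)$ is a positive multiple of $x$, we have $|c|\le t_0$. Boundedness and uniqueness imply that $c$ is continuous. Put
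$$Y(\theta,t)=\int F_\tau\big(\Phi_{\theta,t}-c(\theta,t)\big)\,v\,d\mu .$$

Let $R_\theta$ be the reflection in $\theta^\perp$. Since $\Phi_{-\theta,0}=R_\theta\Phi_{\theta,0}$, uniqueness of $c$ gives $Y(-\theta,0)=R_\theta Y(\theta,0)$. On the other hand, $Y(\cdot,t_0)$ is constant.

A theorem of Petrides ([14, Claim 3]; see [13, Theorem 2.1]) states that for $d\ge2$, a continuous map $\phi:S^{d-1}\to S^{d-1}$ with $\phi(-\theta)=R_\theta\phi(\theta)$ has nonzero degree. If $Y$ had no zero, $Y/|Y|$ would be a homotopy from such a map to a constant. So $Y$ vanishes somewhere. Letting $\tau\to0$, compactness of the parameter set proves (a) and (b).

*Step 3: conclusion.* By (5), $\sum i_j\le k\le2$. Constants show that $i_0\ge1$. There are two cases.

- If $i_0=1$, then $E_0^h\ge\mu[\cdot]$ on functions of $\mu$-mean zero. Also $i_k=0$. Use (a), with $\nu=1$ and $j=k$.
- If $i_0=2$, then $k=2$ and $i_1=0$. Moreover $E_0^h\ge\mu[\cdot]$ on functions $\mu$-orthogonal to the first two eigenfunctions $1,v$ of the quotient $E_0^h/\mu[\cdot]$. Use (b), with $\nu=2$ and $j=1$.

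In both cases $\nu A_j\le A_k^*$, and
$$\mu(\Omega)=\sum_i\mu[F_i\circ X]+\mu[f\circ X]\le\sum_iE_0^h(F_i\circ X)+E^h_{\lambda_j}(f\circ X).$$
Since $P_k(h)=|\Sigma|\mu(\Omega)$, inequality (14) completes the proof of (i).

### Part (ii)

Let $\Omega$ be a ball of volume 1, with Neumann eigenvalues $0=\nu_0<\nu_1\le\cdots$. Fix $j\ge1$. For $k\ge j$ put
$$l=\lfloor k/j\rfloor,\qquad h_0=(\lambda_j/\nu_l)^{1/2},\qquad\mu=\nu_lh_0^n\,dx .$$
Then $i_0\le l$ and $i_j=0$, so the pair is $k$-admissible. Lemma 1(ii) gives $\mathcal K_k\ge(A_j\nu_l^{d/2})^{2/N}$.

Let $\omega_d$ be the volume of the unit ball. Weyl's law gives $\nu_l^{d/2}\sim(2\pi)^dl/\omega_d$. Since $A_k^*\le k\sup_jA_j/j$ and $j$ was arbitrary,
$$\liminf_{k\to\infty}\mathcal K_k(A_k^*)^{-2/N}\ge\big((2\pi)^d/\omega_d\big)^{2/N}.$$
Finally, $\omega_d^{2/d}\le2\pi e/d$. So the ratio of $L_{d,n}$ to the right side is at most
$$\Big(\frac Nn\Big)^{n/N}\Big(\frac{\pi eN}{2d}\Big)^{d/N}\le1+\frac{\pi e}2,$$
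by the weighted AM–GM inequality. ∎

## 6. Proof of Theorem C

By (5), the pair $(h,\sigma_kh^n\,dA)$ has $i_k=0$. Hence
$$P_k(h)\le|\Sigma|\,E^h_{\lambda_k}(f)\qquad\text{for every Lipschitz $f$ with $f=1$ on }\partial\Omega.\tag{15}$$
Trial functions of this type also underlie the stability estimate in [1]. Below we write $\lambda=\lambda_k$.

### Part (i)

Take $f=(1-t\delta)_+$ in (15), and use $|\nabla f|\le t$ and Hölder's inequality. The expression in braces equals $\eta$ at $t=0$, and its derivative there is $-2\eta\langle\delta\rangle<0$.

### Part (ii)

Put $t=\eta\langle\delta\rangle/(1+\eta\langle\delta^2\rangle)$ and $f=1-t\delta$. For small $\eta$ we have $f\ge1/2$. Part (i) then gives $I_k(V)\le V\eta\langle f\rangle$, which is the claimed value.

For the reverse inequality we use a transport density, as in mass optimisation [15]. Let $l(y)$ be the distance from $y\in\partial\Omega$ to the cut locus of $\partial\Omega$ along the normal geodesic. This function is positive and continuous. The normal coordinates $(y,s)$ with $0\le s<l(y)$ cover an open set of full measure. On it $\delta=s$, and the volume element is $J(y,s)\,ds\,dA$, with $J$ positive and bounded and $J(y,0)=1$.

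For $0<\tau<1/2$ let $l_\tau=(1-\tau)l$. Define
$$h_0(y,s)^2=\frac{\lambda}{t\,J(y,s)}\int_s^{l_\tau(y)}(1-tu)J(y,u)\,du\qquad(s\le l_\tau(y)),$$
and $h_0=0$ elsewhere. Then $h_0$ is continuous. Put $\beta=t\,h_0^2|_{\partial\Omega}$ and $\mu=\beta\,dA$.

For $s<l_\tau(y)$ we have $\partial_s(Jh_0^2\,\partial_sf)=\lambda Jf$. So (12), applied along each normal geodesic with $u=f$, gives $E^{h_0}_\lambda\ge\mu[\cdot]$. Thus $i_k=0$.

The collar $U=\{\delta\le\frac14\min l\}$ is connected because $\partial\Omega$ is. We have $h_0^2\ge c\lambda/t$ on $U$ and $\beta\le C\lambda$, with constants depending only on $\Omega$. By the trace and Poincaré inequalities on $U$,
$$\mu[\varphi]\le C't\,E_0^{h_0}(\varphi)\qquad\text{whenever }\int_U\varphi=0.$$
Thus $i_0\le1$ for small $\eta$, and $(h_0,\mu)$ is $k$-admissible.

By Fubini's theorem and the choice of $t$,
$$|\Sigma|\int h_0^2\le\frac{V\eta\,\langle\delta f\rangle}t=V,\qquad\lim_{\tau\to0}|\Sigma|\mu(\Omega)=V\eta\langle f\rangle .$$
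Lemma 1(i) and the monotonicity of $I_k$ finish the proof.

### Part (iii)

Let $\alpha=(n-2)/n>0$. For small $\varepsilon$ consider the Dirichlet problem
$$-\operatorname{div}(H^n\nabla u)=H^{n-2}f,\qquad u|_{\partial\Omega}=0,\tag{16}$$
where
$$f=1-\varepsilon u,\qquad H=f\,\big(1-\varepsilon|\nabla u|^2/\alpha\big)^{-1/2}.$$
At $\varepsilon=0$ this is $-\Delta u=1$, and its linearisation in $u$ is the Dirichlet Laplacian. The implicit function theorem in $C^{2,1/2}(\Omega)$ gives solutions $u=u_\varepsilon$, depending smoothly on $\varepsilon$ and otherwise only on $\Omega$ and $n$. For small $\varepsilon$ we have $1/2\le H\le2$. Also the outward derivative $\partial_\nu u$ is negative, by Hopf's lemma for $u_0$.

We prove that for small $\varepsilon>0$ the profile is given parametrically by
$$\eta=\frac{\varepsilon}{\langle H^n\rangle^{2/n}},\qquad\frac{I_k(V)}V=\varepsilon\,\frac{\langle H^{n-2}f\rangle}{\langle H^n\rangle}.\tag{17}$$
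The first equation covers all small $\eta>0$.

Put $h_0=(\lambda/\varepsilon)^{1/2}H$ and $V=|\Sigma|\int h_0^n$. This gives the first equation in (17). By (16) and the definition of $H$,
$$\operatorname{div}(h_0^n\nabla f)=\lambda h_0^{n-2}f,\qquad|\nabla f|^2+\alpha\lambda h_0^{-2}f^2=\alpha\varepsilon.\tag{18}$$
Let $\beta=h_0^n\partial_\nu f>0$ and $\mu=\beta\,dA$. Integration by parts gives
$$E^{h_0}_\lambda(f)=\mu(\Omega)=\lambda\int h_0^{n-2}f .$$

*Upper bound.* Suppose $|M_h|=V$. Concavity of $x\mapsto x^\alpha$ gives $h^{n-2}\le h_0^{n-2}+\alpha h_0^{-2}(h^n-h_0^n)$. By (18),
$$E^h_\lambda(f)\le E^{h_0}_\lambda(f)+\alpha\varepsilon\int(h^n-h_0^n)=\mu(\Omega).$$
By (15), $I_k(V)\le|\Sigma|\mu(\Omega)$.

*Lower bound.* By (18), and (12) applied with the positive function $f$, the pair $(h_0,\mu)$ has $i_k=0$. Since $\beta\le C\varepsilon\min h_0^n$, the trace and Poincaré inequalities give $i_0\le1$ for small $\varepsilon$. Lemma 1(i) gives $I_k(V)\ge|\Sigma|\mu(\Omega)$. This proves (17).

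Finally, write $H=1+\varepsilon H_1+O(\varepsilon^2)$. Then $\eta=\varepsilon+O(\varepsilon^2)$, and the terms in $H_1$ cancel in
$$\frac{I_k(V)}{V\eta}=\frac{\langle H^{n-2}f\rangle}{\langle H^n\rangle^{\alpha}}=1-\varepsilon\langle u_0\rangle+O(\varepsilon^2).$$
This is the stated expansion. ∎
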